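\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\diag}{diag}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\GL{\mathbf{GL}} \def\SL{\mathbf{SL}} \def\N{\mathrm{N}}
\def\Q{\mathbf{Q}} \def\C{\mathbf{C}} \def\Z{\mathbf{Z}} \def\A{\mathbf{A}}
\def\cA{\mathcal{A}} \def\cO{\mathcal{O}} \def\cI{\mathcal{I}}
\def\cF{\mathcal{F}} \def\cN{\mathcal{N}} \def\cM{\mathcal{M}} \def\cS{\mathcal{S}}
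\def\fa{\mathfrak{a}} \def\fb{\mathfrak{b}} \def\fc{\mathfrak{c}} \def\fd{\mathfrak{d}}
\def\fe{\mathfrak{e}} \def\ff{\mathfrak{f}} \def\fg{\mathfrak{g}} \def\fh{\mathfrak{h}}
\def\fm{\mathfrak{m}} \def\fn{\mathfrak{n}} \def\fp{\mathfrak{p}} \def\fq{\mathfrak{q}}
\def\fr{\mathfrak{r}} \def\fs{\mathfrak{s}} \def\ft{\mathfrak{t}} \def\fu{\mathfrak{u}}
\def\fv{\mathfrak{v}} \def\fx{\mathfrak{x}} \def\fy{\mathfrak{y}} \def\fz{\mathfrak{z}}
\def\fP{\mathfrak{P}}

\begin{document}

\title{Fourier Expansions of Hilbert Eisenstein Series\\ at All Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dasgupta and Kakde computed the constant terms of the Hilbert Eisenstein series $E_k(\chi_1,\chi_2)|_\fm$ under squarefreeness and coprimality hypotheses. We remove all of these hypotheses, in every weight $k\ge1$, and compute the nonconstant Fourier coefficients at every cusp as well. We then invert the constant term formula. This gives the Eisenstein part of any Hilbert modular form in closed form, together with the equations satisfied by constant terms in weight one. As applications we prove an index formula for constant terms of $p$-integral Eisenstein series, under two conditions on $p$, and determine exactly how the cuspidality criterion for ordinary forms fails in weight one.
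\end{abstract}

\tableofcontents

\section{Introduction}

Fix a totally real field $F$ of degree $n$, with ring of integers $\cO$, and an integer $k\ge1$. Let $\chi_1,\chi_2$ be primitive narrow ray class characters of $F$, with conductors $\fa,\fb$ and signs $q_1,q_2\in(\Z/2\Z)^n$ such that $q_1+q_2=(k,\dots,k)$. For a level $\fn$, let $\cI$ be the set of triples $(\chi_1,\chi_2,\fm)$ consisting of such a pair and an integral ideal with $\fa\fb\fm\mid\fn$. The series $E_k(\chi_1,\chi_2)|_\fm$ indexed by $\cI$ span the Eisenstein subspace $E_k(\fn)$ of the space $M_k(\fn)$ of Hilbert modular forms, with the usual modification when $(F,k)=(\Q,2)$. In this paper we find the whole Fourier expansion of every one of these series at every cusp.

The constant terms were computed at certain cusps in \cite{DDP}, and by Ozawa \cite{Oz} at all cusps for $k\ge2$ and $\fm=1$. Shih \cite{Shih} gave an adelic treatment for $k\ge2$, and Tsuyumine \cite{Ts} evaluated related families of series at the cusps. Our starting point is the work of Dasgupta and Kakde \cite[Theorems 4.5 and 4.8]{DK}, which allows weight one, imprimitive characters and level raising. It imposes three restrictions:
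\begin{itemize}
\item $\fm$ is squarefree and prime to the moduli of both characters;
\item the primes at which the second character is imprimitive do not divide the modulus of the first;
\item in weight one, the two moduli are coprime.
\end{itemize}
The later formulas of Fretwell and Roberts \cite{FR} concern $k\ge2$ and a prime $\fm\nmid\fa\fb$. We remove all three restrictions and go beyond the constant term. Over $\Q$, complete expansions at the cusps are given by Cohen \cite{Co}.

\bigskip

We now state the results. Notation is fixed in \S\ref{s:not} and \S\ref{s:cusps}. A cusp is represented by a pair $\cA=(A,\ft)$, where $A=\sm{\alpha}{\beta}{\gamma}{\delta}$ and $\ft$ is a fractional ideal. We may and do choose representatives with $\alpha\gamma\ne0$. Such a pair has a numerator $\fa_\cA$ and a denominator $\fc_\cA$, which are coprime integral ideals. Constant terms $c_\cA(0,f)$ are normalized as in \cite{DK}.

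Let $\chi$ be the primitive character attached to $\chi_1\bar\chi_2$, let $\ff$ be its conductor, and let $\tau$ denote the Gauss sum. For an integral ideal $\fs$ put
\begin{equation}\label{e:K}
K(\chi_1,\chi_2,\fs)=\frac1{2^n}\frac{\tau(\chi)}{\tau(\bar\chi_2)}\left(\frac{\N\fb}{\N\ff}\right)^k L(\bar\chi,1-k)\prod_{\fq\mid\fa\fb\fs}\bigl(1-\chi(\fq)\N\fq^{-k}\bigr).
\end{equation}
The first two theorems are proved in \S\ref{s:eis}.

\begin{ithm}\label{t:const}
Let $\fm$ be any nonzero integral ideal. Write $\fc_\cA(\fb\fm)^{-1}=\fu\fv^{-1}$ with $\fu,\fv$ coprime integral ideals, and set
\begin{equation}\label{e:P}
P_{\chi_1,\chi_2,\fm}(\cA)=K(\chi_1,\chi_2,1)\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}\,\chi_1(\fu)\,\bar\chi_2(\fa_\cA\fv)\,\N\fv^{-k}.
\end{equation}
Then
\[
c_\cA\bigl(0,E_k(\chi_1,\chi_2)|_\fm\bigr)=
\begin{cases}
P_{\chi_1,\chi_2,\fm}(\cA)&\text{if }k\ge2,\\
P_{\chi_1,\chi_2,\fm}(\cA)+P_{\chi_2,\chi_1,\fm}(\cA)&\text{if }k=1.
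\end{cases}
\]
\end{ithm}

Theorem~\ref{t:imprim} extends this product formula to arbitrary imprimitive characters. Next come the remaining coefficients.

\begin{ithm}\label{t:all}
Let $k\ge1$, $\fm$ and $\cA$ be arbitrary, and put $\fc=\fc_\cA/\gcd(\fc_\cA,\fm)$. Every nonconstant Fourier coefficient of $E_k(\chi_1,\chi_2)|_\fm$ at $\cA$ is given by the finite Euler product of Theorem~\ref{t:four}. The factor at $\fp$ is an explicit multiple of a divisor sum unless $0<v_\fp(\fc)<v_\fp(\fa\fb)$, in which case it is the finite character sum \eqref{e:W3}.
\end{ithm}

The proofs describe Eisenstein series by Schwartz functions and partial Fourier transforms, as in Katz \cite{Ka} and Deligne--Ribet \cite{DR}. In weight one the second summand comes from Tate's functional equation rather than from evaluating a character sum, and this is why no coprimality is needed. The factors in Theorem~\ref{t:all} are values of local Whittaker newvectors. These have been studied in their own right, for example by Assing \cite{As}, and Davis \cite{Da} used them to study cuspidal Hilbert newforms at the cusps.

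In Ribet's method one has to solve the inverse problem of finding an Eisenstein series with prescribed constant terms. We do this in \S\ref{s:con}. Let $\con_k\colon M_k(\fn)\to C_k(\fn)$ be the map recording all constant terms. For $\varphi\in C_k(\fn)$ and $(\chi_1,\chi_2,\fe)\in\cI$, let $\hat\varphi(\chi_1,\chi_2,\fe)$ be the twisted average of $\varphi$ over the cusps with $\gcd(\fc_\cA,\fn)=\fb\fe$ defined in \eqref{e:avg}. Put
\begin{equation}\label{e:lambda}
\lambda_\varphi(\chi_1,\chi_2,\fm)=\sum_{\fm\mid\fs\mid\fn/\fa\fb}\frac{\mu(\fs/\fm)\,\bar\chi_2(\fs/\fm)}{\N(\fs/\fm)^k\,K(\chi_1,\chi_2,\fs)}\sum_{\fe\mid\fs}\mu(\fs/\fe)\chi_1(\fs/\fe)\,\hat\varphi(\chi_1,\chi_2,\fe).
\end{equation}

\begin{ithm}\label{t:inv}
The map $\con_k$ is surjective except in the following two cases.
\begin{enumerate}
\item If $k=1$, its image is defined by the equations $\lambda_\varphi(\chi_1,\chi_2,\fm)=\lambda_\varphi(\chi_2,\chi_1,\fm)$.
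\item If $(F,k)=(\Q,2)$, its image is defined by $\sum_{\fm\mid\fn}\lambda_\varphi(1,1,\fm)/\N\fm=0$.
\end{enumerate}
Set $\kappa=1/2$ if $k=1$ and $\kappa=1$ otherwise. For every $f\in M_k(\fn)$, with $\varphi=\con_k(f)$, the difference
\[
f-\kappa\sum_{(\chi_1,\chi_2,\fm)\in\cI}\lambda_\varphi(\chi_1,\chi_2,\fm)\,E_k(\chi_1,\chi_2)|_\fm
\]
is a cusp form.
\end{ithm}

The surjectivity and the decomposition $M_k(\fn)=E_k(\fn)\oplus S_k(\fn)$ are known (see \cite[\S4]{DK}). What we add is the explicit inverse and the explicit image in weight one. For $F=\Q$ and $k\ge2$ the inverse is due to Aygin \cite{Ay}, and Young \cite{Yo} has related change of basis formulas.

The inversion has an integral refinement, analogous to the cuspidal class number formulas of Kubert and Lang \cite{KL}. Let $G_\fn^+$ be the narrow ray class group. Take a number field containing the values and Gauss sums of its characters, and let $R$ be the valuation ring of a place above a prime $p$. Let $\Lambda\subset E_k(\fn)$ consist of the forms whose nonconstant $q$-expansion coefficients lie in $R$, and let $C_k(\fn,R)\subset C_k(\fn)$ consist of the $R$-valued elements.

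\begin{ithm}\label{t:index}
Let $k\ge2$ and $(F,k)\ne(\Q,2)$. Assume:
\begin{enumerate}
\item[(H1)] the character $\fx\mapsto\N\fx^{k-1}\bmod p$ does not factor through $G_\fn^+$;
\item[(H2)] the Sylow $p$-subgroups of the inertia groups $I_\fq\subset G_\fn^+$, for $\fq\mid\fn$, generate their direct product.
\end{enumerate}
Then the determinant of $\con_k$ with respect to $R$-bases of $\Lambda$ and $C_k(\fn,R)$ is, up to a unit,
\[
\prod_{(\chi_1,\chi_2,\fs)\in\cI}K(\chi_1,\chi_2,\fs).
\]
If also $p\nmid\N\fn\cdot\#G_\fn^+$, there are $R$-bases in which $\con_k$ is diagonal with entries $K(\chi_1,\chi_2,\fs)$.
\end{ithm}

Condition (H1) holds if $p\nmid\N\fn$ is unramified in $F$ and $p-1\nmid k-1$. Condition (H2) holds if $F=\Q$, if $\fn$ is a prime power, or if $p\nmid\#(\cO/\fn)^*$; in particular $p$ may divide the class number. Condition (H1) cannot be dropped (Remark~\ref{r:H1}). We do not determine the index when (H2) fails.

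Finally, let $\fP$ be the $p$-part of $\fn$. Dasgupta and Kakde \cite[Theorem 3]{DK} prove that an ordinary form of weight $k>1$ is cuspidal once its constant terms vanish at the cusps with $\fP\mid\fc_\cA$. In weight one there are known exceptions, namely the $p$-adically cuspidal Eisenstein series of \cite{BDP,BDS}. In \S\ref{s:ord} we find all the exceptions. For a pair $\{\chi_1,\chi_2\}$ with $\fa\fb\mid\fn$, let $u_\fp\in\{0,1,2\}$ be the number of $\chi_i$ unramified at $\fp$, and let $d$ be the number of divisors of $\fn/\fa\fb$ prime to $p$. Let $\rho\in\{0,1,2\}$ be the number of distinct vectors $(\chi_i(\fp))_{\fp\mid\fP}$, $i=1,2$, having no zero coordinate.

\begin{ithm}\label{t:ord}
The space of $\fP$-ordinary $f\in M_1(\fn)$ such that $c_\cA(0,f)=0$ whenever $\fP\mid\fc_\cA$, taken modulo cusp forms, has dimension
\[
\sum_{\{\chi_1,\chi_2\}}d\cdot\Bigl(\prod_{\fp\mid\fP}u_\fp-\rho\Bigr).
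\]
The sum is over unordered pairs of primitive characters with $\fa\fb\mid\fn$ and $\chi_1\chi_2$ totally odd.
\end{ithm}

\section{Notation}\label{s:not}

\subsection{Modular forms and level raising}

Let $\fd$ be the different of $F$, let $D=\N\fd$, and put $e_F(z)=\exp(2\pi i\sum_j z_j)$. For a fractional ideal $\ft$ define
\[
\Gamma_\ft(\fn)=\left\{\sm abcd\in\GL_2^+(F):\ a\in\cO,\ b\in(\ft\fd)^{-1},\ c\in\fn\ft\fd,\ d\in1+\fn,\ ad-bc\in\cO^*\right\}.
\]
The weight $k$ action is $(f|A)(z)=\N(\det A)^{k/2}\N(\gamma z+\delta)^{-k}f(Az)$.

We avoid choosing representatives of the narrow class group. Thus $f\in M_k(\fn)$ is a family $(f_\ft)$ indexed by all fractional ideals, where $f_\ft$ is a holomorphic modular form of weight $k$ on $\Gamma_\ft(\fn)$ and $f_{x\ft}(z)=f_\ft(xz)$ for $x\gg0$. The components used in \cite{Sh,DK} are $f_\lambda=\N\ft_\lambda^{k/2}f_{\ft_\lambda}$. The $q$-expansion coefficients $c(\fz,f)$, which vanish for nonintegral $\fz$, are defined by
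\[
f_\ft(z)=\text{constant}+\sum_{\xi\gg0}c(\xi\ft^{-1},f)\,e_F(\xi z).
\]
For $\fp\mid\fn$ we have $c(\fz,U_\fp f)=c(\fz\fp,f)$. Level raising is characterized by $c(\fz,f|_\fm)=c(\fz/\fm,f)$, so it is simply
\begin{equation}\label{e:raise}
(f|_\fm)_\ft=f_{\fm\ft}.
\end{equation}

\subsection{Constant terms}

For $\cA=(A,\ft)$ with $A\in\GL_2^+(F)$, put
\[
\fb_\cA=\alpha\cO+\gamma(\ft\fd)^{-1},\qquad \fa_\cA=\alpha\fb_\cA^{-1},\qquad \fc_\cA=\gamma(\ft\fd\fb_\cA)^{-1}.
\]
The normalized constant term $c_\cA(0,f)$ is $\N\fb_\cA^{-k}\N(\det A)^{k/2}$ times the constant term of $f_\ft|A$. It depends only on $(\alpha,\gamma,\ft)$, and as a function of this triple it has the following properties.
\begin{enumerate}
\item[(C1)] It is invariant under the action of $\Gamma_\ft(\fn)$ on the column $\binom\alpha\gamma$.
\item[(C2)] It is invariant under $(\alpha,\gamma,\ft)\mapsto(\alpha,x\gamma,x\ft)$ for $x\gg0$.
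\item[(C3)] It is multiplied by $\sgn(\N x)^k$ under $(\alpha,\gamma,\ft)\mapsto(x\alpha,x\gamma,\ft)$ for $x\in F^*$.
\end{enumerate}
We define $C_k(\fn)$ as the space of all functions with these properties, and $\con_k(f)$ as the function $\cA\mapsto c_\cA(0,f)$. The kernel of $\con_k$ is the space $S_k(\fn)$ of cusp forms.

Multiplying $A$ on the left by unipotent elements of $\Gamma_\ft(\fn)$ does not change $f_\ft|A$. This justifies our standing assumption $\alpha\gamma\ne0$. Multiplying on the right by a diagonal matrix only rescales the function and its variable, so when computing expansions we may also assume $\det A=1$.

\subsection{Characters and zeta integrals}

Let $\A$ be the ring of finite adeles of $F$, and write $|t|=\N(t\cO)^{-1}$ for $t\in\A^*$. The measures $dx$ and $d^*t$ give volume $1$ to $\hat\cO$ and $\hat\cO^*$, and likewise at each prime. Fix an idele $\partial$ generating $\fd$. The character $e_F$ of $F$ extends continuously to $\A$, and we put $\psi(x)=e_F(x/\partial)$. Each local component of $\psi$ has conductor $\cO_\fp$. The Fourier transform of a Schwartz function is $\hat H(y)=\int H(x)\psi(-xy)\,dx$; applied twice it gives $H(-x)$.

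Let $\eta$ be a primitive character with conductor $\ff_\eta$ and sign $q$. We set $\eta(\fx)=0$ unless $\fx$ is integral and prime to $\ff_\eta$. Its Gauss sum is
\[
\tau(\eta)=\sum_{x\in(\ff_\eta\fd)^{-1}/\fd^{-1}}\sgn(x)^q\eta(x\ff_\eta\fd)e_F(x),
\]
computed with nonzero representatives. It satisfies $\tau(\eta)\tau(\bar\eta)=\sgn(-1)^q\N\ff_\eta$.

Let $\tilde\eta=\prod\tilde\eta_\fp$ be the associated character of $\A^*$. Thus $\tilde\eta(t)=\eta(t\cO)$ for integral $t$ equal to $1$ at the primes of $\ff_\eta$, and $\tilde\eta(x)=\sgn(x)^q$ for $x\in F^*$. Define a Schwartz function $h_\eta=\prod h_{\eta,\fp}$ by
\[
h_{\eta,\fp}=\mathbf 1_{\cO_\fp}\quad(\fp\nmid\ff_\eta),\qquad h_{\eta,\fp}=\tilde\eta_\fp^{-1}\mathbf 1_{\cO_\fp^*}\quad(\fp\mid\ff_\eta).
\]
Let $e=v_\fp(\ff_\eta)$ and let $\pi$ be a uniformizer at $\fp$. The local Gauss sum $\epsilon_\fp(\eta)=\tilde\eta_\fp(\pi^e)\hat h_{\eta,\fp}(\pi^{-e})$ equals $1$ if $e=0$. The usual evaluation of Gauss sums of primitive characters gives
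\begin{equation}\label{e:loc}
\hat h_{\eta,\fp}(y)=\epsilon_\fp(\eta)\,\tilde\eta_\fp(y)\,\bar\eta(\fp^{v_\fp(y)+e})\qquad(y\ne0),
\end{equation}
while $\hat h_{\eta,\fp}(0)$ is $1$ if $e=0$ and $0$ otherwise. From the definitions, $\tau(\eta)=\tilde\eta(-\partial)\N\ff_\eta\prod_\fp\epsilon_\fp(\eta)$. Hence for $t\in\A^*$ we have
\begin{equation}\label{e:h}
h_\eta(t)\,\tilde\eta(t)=\eta(t\cO),\qquad \hat h_\eta(t)\,\tilde\eta(\partial/t)=\frac{\bar\eta(t\ff_\eta)}{\tau(\bar\eta)}.
\end{equation}

Let $Z(H,\eta,s)$ be the continuation of $\int_{\A^*}H(t)\tilde\eta(t)|t|^s\,d^*t$, and put
\[
C=\Gamma(k)^nD^{k-1/2}(-2\pi i)^{-kn}.
\]
Suppose that $\eta$ has sign $(k,\dots,k)$. Hecke's functional equation reads
\begin{equation}\label{e:FE}
C\,L(\eta,k)=2^{-n}\tau(\eta)\N\ff_\eta^{-k}L(\bar\eta,1-k).
\end{equation}
Since $L(\eta,k)\ne0$, the numbers \eqref{e:K} are nonzero. By Tate \cite{Ta}, the ratio $Z(\hat H,\eta,s)/Z(H,\bar\eta,1-s)$ does not depend on $H$. Evaluating it at $H=h_{\bar\eta}$ by \eqref{e:h} and \eqref{e:FE}, we obtain for every $H$
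\begin{equation}\label{e:Tate}
C\,Z(\hat H,\eta,k)=2^{-n}\tilde\eta(\partial)\,Z(H,\bar\eta,1-k).
\end{equation}

\section{Cusps}\label{s:cusps}

We need a version of the enumeration of cusps in \cite[\S3]{DK} that keeps track of signs. For $\fh\mid\fn$, the \emph{stratum} $\fh$ consists of the $\cA$ with $\gcd(\fc_\cA,\fn)=\fh$. Put $X_\fh=G^+_{\fn/\fh}\times G^+_\fh$. For $x\in F^*$, let $s(x)$ be the ray class of $(y)$, where $y\equiv1\pmod\fn$ has the same signs as $x$. Then $s(x)^2=1$. On the stratum $\fh$ define
\[
\iota(\cA)=\bigl(s(-\gamma)[\fc_\cA/\fh],\ s(\alpha)[\fa_\cA]^{-1}\bigr)\in X_\fh .
\]
We say that a function $\phi$ on a product of two ray class groups has \emph{parity $k$} if $\phi(s(x)g_1,s(x)g_2)=\sgn(\N x)^k\phi(g_1,g_2)$ for all $x\in F^*$.

\begin{lemma}\label{l:cusps}
The map $\iota$ is surjective. The map $\phi\mapsto\phi\circ\iota$ identifies the functions of parity $k$ on $X_\fh$ with the elements of $C_k(\fn)$ supported on the stratum $\fh$.
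\end{lemma}

\begin{proof}
Let $\fx,\fy$ be coprime integral ideals prime to $\fn$. The triple $(1,-1,\fy(\fx\fh\fd)^{-1})$ has $\fa_\cA=\fy$ and $\fc_\cA=\fx\fh$, so it maps to $([\fx],[\fy]^{-1})$. This proves surjectivity.

An element $g\in\Gamma_\ft(\fn)$ preserves $\fb_\cA$ and sends $(\alpha,\gamma)$ to $(\alpha',\gamma')$ with
\[
\alpha'\equiv\alpha\det g\pmod{\fh\fb_\cA},\qquad\gamma'\equiv\gamma\pmod{\fn\ft\fd\fb_\cA}.
\]
As $\det g$ is a totally positive unit, $g$ preserves both the stratum and $\iota$. So does the operation in (C2). The operation in (C3) multiplies $\iota$ by $(s(x),s(x))$. It remains to show that if $\iota(\cA)=\iota(\cA')$, then $\cA$ and $\cA'$ are related by the operations (C1), (C2), and (C3) with $x\gg0$.

The product of the two coordinates of $\iota(\cA)$ in the narrow class group is $[\ft\fd\fh]^{-1}$. By (C2) we may therefore assume $\ft'=\ft$. Equality of the first coordinates gives $\fc_{\cA'}=y\fc_\cA$, where $y$ has the signs of $\gamma'/\gamma$ and $y\equiv1$ multiplicatively modulo $\fn/\fh$. After scaling $(\alpha',\gamma')$ by $y\gamma/\gamma'\gg0$, we have $\gamma'=y\gamma$. Then $\fb_{\cA'}=\fb_\cA$ and $\gamma'\equiv\gamma\pmod{\fn\ft\fd\fb_\cA}$.

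Equality of the second coordinates now gives $\alpha'\equiv\varepsilon\alpha\pmod{\fh\fb_\cA}$ for a unit $\varepsilon\gg0$. Since $\fh\fb_\cA=\gamma(\ft\fd)^{-1}+\fn\fb_\cA$, applying an element $\sm\varepsilon*01\in\Gamma_\ft(\fn)$ to $\cA$ reduces us to the case $\alpha'\equiv\alpha\pmod{\fn\fb_\cA}$.

Complete the two columns to $A,A'\in\SL_2(F)$ with $\delta,\delta'\in\fb_\cA^{-1}$ and $\beta,\beta'\in(\ft\fd\fb_\cA)^{-1}$. Add $\beta\delta'-\beta'\delta$ times the first column of $A'$ to its second column. These containments persist, and the new lower right entry is
\[
\delta'(1+\beta\gamma')-\beta'\gamma'\delta\equiv\delta(\alpha\delta'-\beta'\gamma')\equiv\delta\pmod{\fn\fb_\cA^{-1}}.
\]
It follows that $A'A^{-1}\in\Gamma_\ft(\fn)$.
\end{proof}

\begin{definition}
For $(\chi_1,\chi_2,\fe)\in\cI$, let $\Theta_{\chi_1,\chi_2,\fe}\in C_k(\fn)$ be supported on the stratum $\fb\fe$ and given there by
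\[
\Theta_{\chi_1,\chi_2,\fe}(\cA)=(\chi_1\otimes\chi_2)(\iota(\cA))=\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}\chi_1(\fc_\cA/\fb\fe)\,\bar\chi_2(\fa_\cA).
\]
For $\varphi\in C_k(\fn)$, write $\varphi=\phi\circ\iota$ on this stratum and put
\begin{equation}\label{e:avg}
\hat\varphi(\chi_1,\chi_2,\fe)=\frac1{\#X_{\fb\fe}}\sum_{(g_1,g_2)\in X_{\fb\fe}}\phi(g_1,g_2)\,\bar\chi_1(g_1)\bar\chi_2(g_2).
\end{equation}
\end{definition}

Fourier analysis on the groups $X_\fh$ now gives the following.

\begin{corollary}\label{c:basis}
The functions $\Theta_{\chi_1,\chi_2,\fe}$ indexed by $\cI$ form a basis of $C_k(\fn)$. The coordinates of $\varphi$ in this basis are the numbers \eqref{e:avg}.
\end{corollary}

\section{Eisenstein series}\label{s:eis}

For characters that may or may not be primitive, the series $E_k(\chi_1,\chi_2)$ of \cite[Prop.\ 3.4]{Sh} is characterized by
\[
c(\fz,E_k(\chi_1,\chi_2))=\sum_{\fx\fy=\fz}\chi_1(\fx)\chi_2(\fy)\N\fy^{k-1}.
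\]
When $F=\Q$ we include $E_2(1,1)$, which has the additional term $(8\pi\operatorname{Im}z)^{-1}$. Its Fourier coefficients at a cusp are by definition those of the holomorphic part of its expansion there.

Let $\chi_1,\chi_2$ be primitive. We abbreviate
\[
E=E_k(\chi_1,\chi_2),\qquad h_i=h_{\chi_i},\qquad\omega_i=\tilde\chi_i,\qquad\omega=\omega_1\omega_2 .
\]

\subsection{Hecke's expansion}

For a Schwartz function $\Phi$ on $\A^2$, put $\Phi^\flat(x,w)=\int_\A\Phi(x,y)\psi(wy)\,dy$. Assume that
\begin{equation}\label{e:hom}
\Phi(ux,uy)=\tilde\chi(u)^{-1}\Phi(x,y)\qquad(u\in\hat\cO^*).
\end{equation}
Since $\tilde\chi(x)=\sgn(\N x)^k$ for $x\in F^*$, we may define by analytic continuation
\[
g(z,\Phi)=C\sum_{(x,y)\in(F^2\setminus0)/\cO^*}\frac{\Phi(x,y)}{\N(xz+y)^k\,|\N(xz+y)|^{2s}}\ \bigg|_{s=0}.
\]
We quote Hecke's expansion of this series (see \cite[\S3]{Sh} and \cite[Ch.\ III]{Ka}). In our notation it is
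\begin{equation}\label{e:hecke}
\begin{split}
g(z,\Phi)={}&\Bigl(C\sum_y\frac{\Phi(0,y)}{\N y^k|\N y|^{2s}}+\frac{\mathbf 1_{k=1}}{2^n}\sum_x\frac{\Phi^\flat(x,0)\sgn(\N x)}{|\N x|^{2s}}\Bigr)\Big|_{s=0}\\
&+D^{k-1}\sum_x\ \sum_{w\in F,\ xw\gg0}\Phi^\flat(x,\partial w)\sgn(\N w)\N w^{k-1}e_F(xwz),
\end{split}
\end{equation}
where $x$ and $y$ run over $F^*/\cO^*$. If $(F,k)=(\Q,2)$ there is also a multiple of $(\operatorname{Im}z)^{-1}\iint\Phi$. For the functions used below, that term occurs only when $\chi_1=\chi_2=1$.

\begin{prop}\label{p:int}
Let $\theta$ be an idele generating $\ft\fd$, and let $A\in\SL_2(F)$. Put
\[
\Phi(x,y)=h_1(x/\theta)\,\hat h_2(y),\qquad\Phi_A(x,y)=\Phi\bigl((x,y)A^{-1}\bigr).
\]
Then $E_\ft|A=a_\cA(0)+\sum_{\xi\gg0}a_\cA(\xi)e_F(\xi z)$, where
\begin{align}
a_\cA(0)&=\frac{\omega_2(\partial)}{\omega_1(\theta)}\Bigl(C\,Z\bigl(\Phi_A(0,\cdot),\chi,k\bigr)+\frac{\mathbf 1_{k=1}}{2^n}Z\bigl(\Phi_A^\flat(\cdot,0),\chi,0\bigr)\Bigr),\label{e:a0}\\
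a_\cA(\xi)&=\int_{\A^*}\Phi_A^\flat(x,\partial\xi/x)\,\omega_1(x/\theta)\,\omega_2(\partial\xi/x)\,|\partial\xi/x|^{1-k}\,d^*x.\label{e:axi}
\end{align}
\end{prop}

\begin{proof}
Both $\Phi$ and $\Phi_A$ satisfy \eqref{e:hom}. For any such function $\Psi$, put $\Psi^t(x,y)=\Psi(tx,ty)$ and
\[
G(z,\Psi)=\frac{\omega_2(\partial)}{\omega_1(\theta)}\sum_{t\in\A^*/F^*\hat\cO^*}\tilde\chi(t)|t|^k\,g(z,\Psi^t).
\]
Changing variables in the defining sum gives $G(\cdot,\Phi)|A=G(\cdot,\Phi_A)$.

We have $(\Psi^t)^\flat(x,w)=|t|^{-1}\Psi^\flat(tx,w/t)$. As $t$ runs over class representatives and $x$ over $F^*/\cO^*$, the product $tx$ runs over $\A^*/\hat\cO^*$. For $x\in F^*$ we have $\tilde\chi(x)=\sgn(\N x)^k$ and $|x|=|\N x|^{-1}$. For $\xi\gg0$ we have $\omega_2(\xi)=1$ and $D\,\N\xi=|\partial\xi|^{-1}$. Inserting these facts in \eqref{e:hecke} shows that the coefficients of $G(\cdot,\Phi_A)$ are the right sides of \eqref{e:a0} and \eqref{e:axi}.

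It remains to identify $G(\cdot,\Phi)$. Fourier inversion gives $\Phi^\flat(x,w)=h_1(x/\theta)h_2(w)$. By \eqref{e:h}, the integral \eqref{e:axi} for $A=1$ is therefore $c(\xi\ft^{-1},E)$. Hence $G(\cdot,\Phi)-E_\ft$ is constant. It has weight $k>0$ on a congruence subgroup, so it is zero.
\end{proof}

\subsection{Evaluation of the constant terms}

\begin{proof}[Proof of Theorem~\ref{t:const}]
We may assume $\det A=1$. Suppose first that $\fm=1$. Since $\Phi_A(0,t)=h_1(-\gamma t/\theta)\hat h_2(\alpha t)$, the first summand of \eqref{e:a0} is
\[
T(\chi_1,\chi_2)=C\,\frac{\omega_2(\partial)}{\omega_1(\theta)}\int_{\A^*}h_1(-\gamma t/\theta)\,\hat h_2(\alpha t)\,\tilde\chi(t)|t|^s\,d^*t\ \bigg|_{s=k}.
\]
Apply \eqref{e:h} and write $t\cO=\fx(\fb\fb_\cA)^{-1}$. We get
\[
T(\chi_1,\chi_2)=\frac{C\,\N(\fb\fb_\cA)^k}{\tau(\bar\chi_2)}\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}\sum_\fx\frac{\chi_1(\fx\fc_\cA/\fb)\,\bar\chi_2(\fx\fa_\cA)}{\N\fx^{s}}\ \bigg|_{s=k},
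\]
where $\fx$ runs over all fractional ideals. In a nonzero term both $\fx\fa_\cA$ and $\fx\fc_\cA$ are integral, so $\fx$ is integral. Also $\fx$ is prime to $\fb$, so $\fb\mid\fc_\cA$. The sum is therefore
\[
\chi_1(\fc_\cA/\fb)\,\bar\chi_2(\fa_\cA)\,L(\chi,s)\prod_{\fq\mid\fa\fb}(1-\chi(\fq)\N\fq^{-s}).
\]
By \eqref{e:FE} we conclude that
\begin{equation}\label{e:T}
\N\fb_\cA^{-k}\,T(\chi_1,\chi_2)=K(\chi_1,\chi_2,1)\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}\chi_1(\fc_\cA/\fb)\,\bar\chi_2(\fa_\cA).
\end{equation}

Now let $k=1$ and put $H=\Phi_A^\flat(\cdot,0)$. Its Fourier transform is
\[
\hat H(w)=\iint\Phi(x,y)\,\psi\bigl(-w(\alpha x+\gamma y)\bigr)\,dx\,dy=|\theta|\,\hat h_1(\theta\alpha w)\,h_2(-\gamma w).
\]
By \eqref{e:Tate} with $\eta=\bar\chi$, the second summand of \eqref{e:a0} equals $C\,\omega_1(\partial/\theta)\,Z(\hat H,\bar\chi,1)$. The substitution $w=t/\theta$ turns this into
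\[
C\,\frac{\omega_1(\partial)}{\omega_2(\theta)}\int_{\A^*}h_2(-\gamma t/\theta)\,\hat h_1(\alpha t)\,\tilde\chi(t)^{-1}|t|^s\,d^*t\ \bigg|_{s=1}=T(\chi_2,\chi_1).
\]
So the second summand is given by \eqref{e:T} with the characters interchanged.

Finally let $\fm$ be arbitrary. Put $\cA'=(A,\fm\ft)$ and $\fg=\gcd(\fc_\cA,\fm)$. As $\fa_\cA$ and $\fc_\cA$ are coprime, $\fa_\cA\fm+\fc_\cA=\fg$. Hence
\begin{equation}\label{e:shift}
\fb_{\cA'}=\fb_\cA\fg/\fm,\qquad\fa_{\cA'}=\fa_\cA\fm/\fg,\qquad\fc_{\cA'}=\fc_\cA/\fg .
\end{equation}
By \eqref{e:raise} we have $c_\cA(0,E|_\fm)=\N(\fm/\fg)^{-k}c_{\cA'}(0,E)$. Thus the last two factors in \eqref{e:T} are replaced by
\[
\chi_1(\fc_\cA/\fg\fb)\,\bar\chi_2(\fa_\cA\fm/\fg)\,\N(\fm/\fg)^{-k}.
\]
If $\fb\mid\fc_\cA/\fg$, then $\fu=\fc_\cA/\fg\fb$ and $\fv=\fm/\fg$, and we obtain \eqref{e:P}. Otherwise this expression vanishes. So does \eqref{e:P}, because some prime of $\fb$ divides $\fv$. The same argument applies to the second summand when $k=1$.
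\end{proof}

\subsection{Imprimitive characters}

Let $S_1$ be any finite set of primes not dividing $\fa$, and $S_2$ any finite set of primes not dividing $\fb$. Let $\chi_i'$ be $\chi_i$ with the primes of $S_i$ added to its modulus. Every pair of imprimitive characters arises in this way. For a prime $\fq$ put
\[
x=\chi_1(\fq),\qquad y=\bar\chi_2(\fq)\N\fq^{-k},\qquad y'=\chi_2(\fq)\N\fq^{k-1},
\]
and define $w_\fq(j)$ for $j\in\Z$ by the following table, in which $0^0=1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
 & j\le0 & j=1 & j\ge2\\ \hline
\fq\notin S_1\cup S_2 & y^{-j} & x & x^j\\
\fq\in S_1\setminus S_2 & (1-xy)\,y^{-j} & 0 & 0\\
\fq\in S_2\setminus S_1 & (1-\N\fq^{-1})\,y^{-j} & x-y' & x^{j-1}(x-y')\\
\fq\in S_1\cap S_2 & (1-xy)(1-\N\fq^{-1})\,y^{-j} & -(1-xy)\,y' & 0
\end{array}
\]

\begin{theorem}\label{t:imprim}
Let $\fm$ be arbitrary. If $k\ge2$, the normalized constant term of $E_k(\chi_1',\chi_2')|_\fm$ at $\cA$ is
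\[
K(\chi_1,\chi_2,1)\sgn(-\gamma)^{q_1}\sgn(\alpha)^{q_2}\,\bar\chi_2(\fa_\cA)\prod_\fq w_\fq\bigl(v_\fq(\fc_\cA/\fb\fm)\bigr).
\]
If $k=1$, it is the sum of this expression and the one obtained by interchanging $(\chi_1,S_1)$ and $(\chi_2,S_2)$.
\end{theorem}

\begin{proof}
If $S_1=S_2=\emptyset$, this restates Theorem~\ref{t:const}. Write $[\fq]$ for the operator $f\mapsto f|_\fq$. Comparing Euler products gives
\begin{equation}\label{e:stab}
E_k(\chi_1',\chi_2')=\prod_{\fq\in S_1}\bigl(1-\chi_1(\fq)[\fq]\bigr)\prod_{\fq\in S_2}\bigl(1-\chi_2(\fq)\N\fq^{k-1}[\fq]\bigr)\,E .
\end{equation}
The operator $[\fq]$ replaces $w_\fq(j)$ by $w_\fq(j-1)$ and leaves the other factors unchanged. So a prime of $S_1$ replaces $w_\fq(j)$ by $w_\fq(j)-xw_\fq(j-1)$, and a prime of $S_2$ replaces it by $w_\fq(j)-y'w_\fq(j-1)$. For $\fq\in S_2$ we have $yy'=\N\fq^{-1}$. Applying these rules to the first row of the table produces the other rows. When $k=1$ the operator in \eqref{e:stab} is symmetric in the two indices, so the same calculation handles the second summand.
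\end{proof}

\subsection{The nonconstant terms}

By \eqref{e:raise}, the expansion of $E|_\fm$ at $(A,\ft)$ is that of $E$ at $(A,\fm\ft)$, and the invariants of the latter pair are given by \eqref{e:shift}. Imprimitive characters are then covered by \eqref{e:stab}. To prove Theorem~\ref{t:all} it therefore suffices to expand $E_\ft|A$ for every $\cA=(A,\ft)$ with $\det A=1$.

Choose ideles $\theta$ and $b$ generating $\ft\fd$ and $\fb_\cA$. For $\xi\gg0$ define the ideles
\[
a=\alpha/b,\qquad c=\gamma/(\theta b),\qquad\nu=\partial\xi/(\theta b^2).
\]
Thus $a$ and $c$ generate $\fa_\cA$ and $\fc_\cA$. When a prime $\fp$ is fixed, we use the same letters for ideles, characters and functions as for their components at $\fp$. We let $\pi$ be a uniformizer and put
\[
e_1=v_\fp(\fa),\qquad e_2=v_\fp(\fb),\qquad l=v_\fp(c),\qquad v=v_\fp(\nu).
\]
Finally, write $\sigma(\fz)=c(\fz,E)$ and $\sigma'(\fz)=c(\fz,E_k(\bar\chi_2,\bar\chi_1))$.

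\begin{theorem}\label{t:four}
The coefficient of $e_F(\xi z)$ in $E_\ft|A$ is
\[
a_\cA(\xi)=e_F(\xi\delta/\gamma)\,\omega(b)\,\N\fb_\cA^{\,k}\prod_\fp W_\fp ,
\]
where the local factors are as follows.
\begin{enumerate}
\item If $l=0$, then
\begin{equation}\label{e:W1}
W_\fp=\epsilon_\fp(\chi_1)\,\epsilon_\fp(\chi_2)\,\N\fp^{-e_1(k-1)}\,\omega(\nu/c)\,\sigma'(\fp^{v+e_1+e_2}).
\end{equation}
In particular $W_\fp=\sigma(\fp^v)$ if $\fp\nmid\fa\fb\fc_\cA$, and $W_\fp=1$ for almost all $\fp$.
\item If $l\ge\max(1,e_1+e_2)$, then
\begin{equation}\label{e:W2}
W_\fp=\omega(a)\,\psi\Bigl(-\frac\nu{ac}\Bigr)\,\sigma(\fp^v).
\end{equation}
\item If $0<l<e_1+e_2$, put $m=\max(e_1,l)$ and $i_0=\min(0,l-e_2)$. Then
\begin{equation}\label{e:W3}
\begin{split}
W_\fp=\N\fp^{\,l-m}\,\omega_2(\nu)&\sum_{i_0\le i\le v+m-l}\tilde\chi(\pi^i)\,\N\fp^{(v-i)(k-1)}\\
&\times\sum_{u\in\cO_\fp/\fp^m}h_1(u)\,\hat h_2\Bigl(\frac{\pi^i-au}c\Bigr)\,\psi\Bigl(-\frac{u\nu}{c\pi^i}\Bigr),
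\end{split}
\end{equation}
with $\hat h_2$ given by \eqref{e:loc}. Unless $l=e_2$, only the term $i=i_0$ can be nonzero.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\Phi_A(x,y)=h_1((\delta x-\gamma y)/\theta)\,\hat h_2(\alpha y-\beta x)$. Substitute $u=(\delta x-\gamma y)/\theta$ and use $\det A=1$. This gives
\[
\Phi_A^\flat(x,w)=|\theta/\gamma|\,\psi(\delta xw/\gamma)\int_\A h_1(u)\,\hat h_2\Bigl(\frac{x-\alpha\theta u}\gamma\Bigr)\psi(-\theta uw/\gamma)\,du .
\]
In \eqref{e:axi} put $x=\theta bt$, so that $\partial\xi/x=\nu b/t$. Since $\psi(\partial\xi\delta/\gamma)=e_F(\xi\delta/\gamma)$, we obtain the asserted product, with
\begin{gather}
W_\fp=\int_{F_\fp^*}\omega_1(t)\,\omega_2(\nu/t)\,|\nu/t|^{1-k}J(t,\nu/t)\,d^*t,\label{e:W}\\
J(t,w)=|c|^{-1}\int_{F_\fp}h_1(u)\,\hat h_2\Bigl(\frac{t-au}c\Bigr)\psi(-uw/c)\,du.\notag
\end{gather}
The integrand of \eqref{e:W} is invariant under $\cO_\fp^*$, so the integral is a sum over $t=\pi^i$. Note that $h_1$ is supported on $\cO_\fp$ and periodic modulo $\fp^{e_1}$, while $\hat h_2$ is supported on $\fp^{-e_2}$ and periodic modulo $\cO_\fp$.

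(1) Here $au/c\in\cO_\fp$ on the support of $h_1$, so $J(t,w)=\hat h_2(t/c)\hat h_1(w/c)$. By \eqref{e:loc},
\[
W_\fp=\epsilon_\fp(\chi_1)\epsilon_\fp(\chi_2)\,\omega(\nu/c)\sum_i\bar\chi_2(\fp^{i+e_2})\,\bar\chi_1(\fp^{v-i+e_1})\,\N\fp^{(v-i)(k-1)},
\]
which is \eqref{e:W1}.

(2) Since $l>0$, the element $a$ is a unit. Substituting $u=(t-cy)/a$ gives
\[
J(t,w)=\psi\Bigl(-\frac{tw}{ac}\Bigr)\int h_1\Bigl(\frac{t-cy}a\Bigr)\hat h_2(y)\,\psi(yw/a)\,dy .
\]
On the support of $\hat h_2$ we have $v_\fp(cy)\ge e_1$, so the first factor of the integrand is $h_1(t/a)$. By Fourier inversion the integral is $h_1(t/a)h_2(w/a)=\omega(a)h_1(t)h_2(w)$. Now \eqref{e:W} gives \eqref{e:W2}.

(3) The function $u\mapsto h_1(u)\hat h_2((t-au)/c)$ is periodic modulo $\fp^m$, and it is zero unless $v_\fp(t)\ge i_0$. Hence $J(t,w)=0$ unless $v_\fp(t)\ge i_0$ and $v_\fp(w)\ge l-m$. When these inequalities hold, the integral over $u$ is $\N\fp^{-m}$ times a sum over $\cO_\fp/\fp^m$. This proves \eqref{e:W3}.

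For the last assertion, consider a nonzero term. If $l<e_2$, then $\chi_2$ is ramified at $\fp$, so $v_\fp(t-au)=l-e_2<0$ and hence $v_\fp(t)=i_0$. If $l>e_2$, then $e_1>0$, so $au$ is a unit. As $v_\fp(t-au)>0$, we get $v_\fp(t)=0=i_0$.
\end{proof}

\begin{remark}
As a check, let $F=\Q$ and $E=E_1(1,\chi_{-4})=\frac14(\sum_jq^{j^2})^2$, where $q=e^{2\pi iz}$. Take $A=\sm1021$ and $\xi=1/2$. Then $e_F(\xi\delta/\gamma)=\sqrt{-1}$, and \eqref{e:W3} gives $W_2=\hat h_2(1/4)-\hat h_2(-1/4)=-\sqrt{-1}$. So $a_\cA(1/2)=1$, in agreement with Jacobi's formula $E|A=\frac14(\sum_jq^{(j+1/2)^2})^2$.
\end{remark}

\section{The constant term map}\label{s:con}

\subsection{Inversion}

Fix $\chi_1,\chi_2$ with $\fa\fb\mid\fn$, and put $\fr=\fn/\fa\fb$. For divisors $\fe,\fm$ of $\fr$ with greatest common divisor $\fg$, define
\[
M(\fe,\fm)=\chi_1(\fe/\fg)\,\bar\chi_2(\fm/\fg)\,\N(\fm/\fg)^{-k}.
\]
The second identity below is a twisted form of H.~J.~S.~Smith's factorization of the gcd matrix.

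\begin{lemma}\label{l:LDU}
For $\fe,\fm\mid\fr$ we have
\begin{align}
P_{\chi_1,\chi_2,\fm}&=K(\chi_1,\chi_2,1)\sum_{\fe'\mid\fr}M(\fe',\fm)\,\Theta_{\chi_1,\chi_2,\fe'},\label{e:PM}\\
K(\chi_1,\chi_2,1)\,M(\fe,\fm)&=\sum_{\fs\mid\gcd(\fe,\fm)}\chi_1(\fe/\fs)\,K(\chi_1,\chi_2,\fs)\,\frac{\bar\chi_2(\fm/\fs)}{\N(\fm/\fs)^k}.\label{e:LDU}
\end{align}
The functions $P_{\chi_1,\chi_2,\fm}$ indexed by $\cI$ form a basis of $C_k(\fn)$, and the coordinates of $\varphi$ in this basis are the numbers $\lambda_\varphi(\chi_1,\chi_2,\fm)$.
\end{lemma}

\begin{proof}
Suppose that $P_{\chi_1,\chi_2,\fm}(\cA)\ne0$. Then $\fv$ is prime to $\fb$, so $\fb\mid\fc_\cA$. Also $\fu$ is prime to $\fa$, so $v_\fq(\fc_\cA)\le v_\fq(\fb\fr)$ for $\fq\mid\fa$. Hence $\cA$ lies in a stratum $\fb\fe$ with $\fe\mid\fr$.

For any $\cA$ in such a stratum, write $\fc_\cA=\fb\fe\fc'$. The ideal $\fc'$ is prime to $\fr/\fe$, hence to $\fm/\fg$. Therefore $\fu=\fc'\fe/\fg$ and $\fv=\fm/\fg$, which proves \eqref{e:PM}.

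After division by $K(\chi_1,\chi_2,1)$, both sides of \eqref{e:LDU} factor over the primes $\fq\mid\fr$. Put $x=\chi_1(\fq)$, $y=\bar\chi_2(\fq)\N\fq^{-k}$ and $j=v_\fq(\fg)$. A prime $\fq\mid\fs$ contributes $1-xy$ to $K(\chi_1,\chi_2,\fs)/K(\chi_1,\chi_2,1)$; this includes the case $\fq\mid\fa\fb$, where $xy=0$. So the factor at $\fq$ on the right is the factor on the left multiplied by
\[
(xy)^j+(1-xy)\sum_{i=1}^j(xy)^{j-i}=1 .
\]

Identity \eqref{e:LDU} writes $K(\chi_1,\chi_2,1)M$ as the product of a unipotent triangular matrix, the invertible diagonal matrix with entries $K(\chi_1,\chi_2,\fs)$, and a second unipotent triangular matrix. The functions $\chi_1$ and $\bar\chi_2\N^{-k}$ are completely multiplicative, so the triangular factors are inverted by inserting the M\"obius function. Together with Corollary~\ref{c:basis}, this gives the last assertion.
\end{proof}

In weight one we also need the following bound. It is equivalent to the known decomposition $M_1(\fn)=E_1(\fn)\oplus S_1(\fn)$. Since the argument in \cite{DK} is given for $k\ge2$, we include the standard multiplicity one proof.

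\begin{lemma}\label{l:half}
For $k=1$ we have $\dim M_1(\fn)/S_1(\fn)\le\#\cI/2$.
\end{lemma}

\begin{proof}
Let $\cM$ be the representation of $\GL_2(\A)$ on holomorphic adelic forms of parallel weight one and all levels, in the unitary normalization. Then $M_1(\fn)=\cM^{K_1(\fn)}$. Let $\cS\subset\cM$ be the space of cusp forms. The Petersson product gives a decomposition $\cM=\cS\oplus\cS^\perp$ of representations.

The constant term of an adelic form is a smooth function on $\GL_2(\A)$, left invariant under the upper unipotent subgroup. Under $\diag(x,y)$, with $x,y\in F^*$ and $xy\gg0$, it transforms by $\sgn(\N y)|x/y|^{1/2}$. As ray class groups are finite, taking constant terms embeds $\cS^\perp$ in the direct sum of the normalized principal series $I(\omega_1,\omega_2)$, over ordered pairs with $\chi_1\chi_2$ totally odd.

Since the inducing characters are unitary, these representations are irreducible, satisfy $I(\omega_1,\omega_2)\cong I(\omega_2,\omega_1)$, and have a one-dimensional space of Whittaker functionals \cite[\S\S2--3]{JL}. The Fourier coefficient of index $1$ is a Whittaker functional on $\cM$. It is nonzero on every nonzero subrepresentation, because a form of positive weight is determined by its nonconstant coefficients. Hence $\dim\operatorname{Hom}(I(\omega_1,\omega_2),\cM)\le1$, and each unordered pair contributes at most once to $\cS^\perp$.

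By \cite{Ca}, the dimension of $I(\omega_1,\omega_2)^{K_1(\fn)}$ is the number of $\fm$ with $\fa\fb\fm\mid\fn$. Finally $\chi_1\ne\chi_2$, since their product is totally odd. The bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:inv}]
Let $k\ge2$. By Theorem~\ref{t:const} and Lemma~\ref{l:LDU}, the series $\sum\lambda_\varphi E_k(\chi_1,\chi_2)|_\fm$ has constant terms $\varphi$. This settles everything unless $(F,k)=(\Q,2)$. In that case the series is holomorphic exactly when $\sum\lambda_\varphi(1,1,\fm)/\N\fm=0$. The image therefore contains this hyperplane. It is no larger, because by the residue theorem it is a proper subspace.

Let $k=1$. By Theorem~\ref{t:const} and Lemma~\ref{l:LDU}, the space $\con_1(E_1(\fn))$ consists of the $\varphi$ for which $\lambda_\varphi$ is symmetric in $\chi_1,\chi_2$. It has dimension $\#\cI/2$, so by Lemma~\ref{l:half} it is the whole image. For such $\varphi$, the series $\frac12\sum\lambda_\varphi E_1(\chi_1,\chi_2)|_\fm$ has constant terms $\varphi$.
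\end{proof}

\subsection{Integral Eisenstein series}

When $p$ divides $\#G_\fn^+$, the bases indexed by characters need not span $\Lambda$ or $C_k(\fn,R)$. We construct integral bases of both lattices and show that the two discrepancies are equal.

Put $G=G_\fn^+$. For $\fa\mid\fn$, let $\cF_\fa$ be the module of functions $G\to R$ that factor through $G_\fa^+$. Note that (H1) forces $p$ to be odd.

\begin{lemma}\label{l:split}
Assume that $p$ is odd and that \textup{(H2)} holds. There are submodules $\cN_\fa\subset\cF_\fa$, stable under translation by the classes $s(x)$, such that $\cF_\fa=\bigoplus_{\fa'\mid\fa}\cN_{\fa'}$ for all $\fa\mid\fn$.
\end{lemma}

\begin{proof}
For $0\le j\le v_\fq(\fn)$, let $I_{\fq,j}\subset G$ be the image of the units of $\cO_\fq$ congruent to $1$ modulo $\fq^j$. Then $I_{\fq,0}=I_\fq$, and $\cF_\fa$ consists of the functions invariant under every $I_{\fq,v_\fq(\fa)}$. Write $G=G'\times G^{(p)}$ and $I_{\fq,j}=I'_{\fq,j}\times I^{(p)}_{\fq,j}$, where the second factors are the Sylow $p$-subgroups.

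Choose transversals containing $1$ for $G^{(p)}/\prod_\fq I_{\fq,0}^{(p)}$ and for each $I^{(p)}_{\fq,j}/I^{(p)}_{\fq,j+1}$. By (H2), every element of $G^{(p)}$ is uniquely a product $r\prod_{\fq,j}r_{\fq,j}$ of members of these transversals. Let $\Pi_{\fq,j}$ be the operator on functions that averages over $I'_{\fq,j}$ and sets the variables $r_{\fq,j'}$ with $j'\ge j$ equal to $1$. It is a projector onto the $I_{\fq,j}$-invariant functions.

These projectors commute, and $\Pi_{\fq,j}\Pi_{\fq,j'}=\Pi_{\fq,\min(j,j')}$. They also commute with translation by $s(x)$, which lies in $G'$. Put $\Pi_{\fq,-1}=0$ and let $\cN_\fa$ be the image of $\prod_{\fq\mid\fn}(\Pi_{\fq,v_\fq(\fa)}-\Pi_{\fq,v_\fq(\fa)-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:index}]
Let $\cN_{\fa,\fb}$ be the part of $\cN_\fa\otimes\cN_\fb$ of parity $k$. It is a direct summand because $p$ is odd. Choose an $R$-basis of it for each pair with $\fa\fb\mid\fn$. For $\phi\in\cN_{\fa,\fb}$, regarded as a function on $G_\fa^+\times G_\fb^+$, and for $\fm\mid\fn/\fa\fb$, we define two objects.
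\begin{itemize}
\item $\Theta(\phi,\fm)\in C_k(\fn,R)$ is $\phi\circ\iota$ on the stratum $\fb\fm$ and zero elsewhere.
\item $E(\phi)|_\fm\in\Lambda$ is defined by $c(\fz,E(\phi))=\sum\phi(\fx,\fy)\N\fy^{k-1}$, the sum being over $\fx\fy=\fz$ with $\fx$ prime to $\fa$ and $\fy$ prime to $\fb$.
\end{itemize}
The form $E(\phi)$ exists because $\phi$ is a linear combination of pairs of characters of moduli $\fa,\fb$. As $\phi$ runs over the chosen bases, the $\Theta(\phi,\fm)$ form a basis of $C_k(\fn,R)$, by Lemmas~\ref{l:cusps} and~\ref{l:split}.

We claim that the $E(\phi)|_\fm$ form a basis of $\Lambda$. There are $\#\cI=\dim E_k(\fn)$ of them, so it suffices to show that their sequences of nonconstant coefficients are linearly independent modulo the maximal ideal of $R$. Suppose that $\sum E(\phi_{\fa,\fb,\fm})|_\fm\equiv0$, with $\phi_{\fa,\fb,\fm}\in\cN_{\fa,\fb}$ not all congruent to zero. Choose $\fm$ minimal for divisibility such that some $\phi_{\fa,\fb,\fm}\not\equiv0$. By Lemma~\ref{l:split}, the function $\phi=\sum_{\fa,\fb}\phi_{\fa,\fb,\fm}$ on $G\times G$ is not congruent to zero.

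Let $\fq_1,\fq_2\nmid p\fn$ be distinct primes in classes $g_1,g_2\in G$, and put $t_i=\N\fq_i^{k-1}$. The coefficient of $\fm\fq_1\fq_2$ in our relation gives
\[
\phi(g_1g_2,1)+\phi(g_2,g_1)\,t_1+\phi(g_1,g_2)\,t_2+\phi(1,g_1g_2)\,t_1t_2\equiv0 .
\]
Every class of $G_{p\fn}^+$ contains infinitely many primes. So by (H1), with $g_1,g_2$ fixed, $t_1$ and $t_2$ independently take at least two values modulo $p$. All four coefficients must then vanish. Hence $\phi\equiv0$, a contradiction. This proves the claim.

Let $B_{\fa,\fb}$ be the matrix of coefficients of the chosen basis of $\cN_{\fa,\fb}$ at the pairs of characters of parity $k$ and exact conductors $(\fa,\fb)$. It is square and nonsingular, since $\cN_\fa$ is complementary in $\cF_\fa$ to the sum of the $\cF_{\fa'}$ over proper divisors $\fa'$ of $\fa$. Expand $E(\phi)|_\fm$ in the basis $E_k(\chi_1,\chi_2)|_{\fm'}$ using \eqref{e:stab}, and expand $\Theta(\phi,\fm)$ in the basis $\Theta_{\chi_1,\chi_2,\fm'}$. In both expansions, the pairs of exact conductors $(\fa,\fb)$ occur only with $\fm'=\fm$, with coefficients given by $B_{\fa,\fb}$. All other pairs that occur have conductors $(\fa',\fb')\ne(\fa,\fb)$ with $\fa'\mid\fa$ and $\fb'\mid\fb$.

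The two transition matrices are thus block triangular with the same diagonal blocks, and so have the same determinant. We may therefore compute the determinant of $\con_k$ in the bases indexed by characters. There it equals $\prod K(\chi_1,\chi_2,\fs)$, by Theorem~\ref{t:const} and Lemma~\ref{l:LDU}.

If $p\nmid\#G$, we can take the pairs of primitive characters as our basis of $\cN_{\fa,\fb}$. If also $p\nmid\N\fn$, the two triangular matrices in \eqref{e:LDU} are invertible over $R$. This proves the last assertion.
\end{proof}

\begin{remark}\label{r:H1}
Take $F=\Q$, $\fn=(3)$, $k=3$ and $p=2$, so that (H2) holds and (H1) fails. The two functions $\Theta$ form a basis of $C_k(\fn,R)$. However, the nonconstant coefficients of $E_3(1,\chi_{-3})$ and $E_3(\chi_{-3},1)$ are congruent modulo $2$. These two series therefore do not span $\Lambda$, and the formula of Theorem~\ref{t:index} fails.
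\end{remark}

\section{Ordinary forms of weight one}\label{s:ord}

Fix an embedding $\overline\Q\subset\overline\Q_p$. The space of $\fP$-ordinary forms is the sum of the simultaneous generalized eigenspaces of the $U_\fp$, $\fp\mid\fP$, on which every eigenvalue is a $p$-adic unit.

\begin{proof}[Proof of Theorem~\ref{t:ord}]
For an unordered pair $\{\chi_1,\chi_2\}$, let $V$ be the span of the $E_1(\chi_1,\chi_2)|_\fm$ with $\fm\mid\fr=\fn/\fa\fb$. By Theorem~\ref{t:inv} and Lemma~\ref{l:LDU}, $M_1(\fn)$ is the direct sum of $S_1(\fn)$ and the spaces $V$. Put $r_\fq=v_\fq(\fr)$ and $X^\fz=\prod_\fq X_\fq^{v_\fq(\fz)}$. We identify $f=\sum a_\fm E_1(\chi_1,\chi_2)|_\fm\in V$ with the polynomial $Q=\sum a_\fm X^\fm$. Then
\[
\sum_\fz c(\fz,f)X^\fz=\frac{Q}{\prod_\fq(1-\chi_1(\fq)X_\fq)(1-\chi_2(\fq)X_\fq)} .
\]

Let $\fp\mid\fP$. The operator $U_\fp$ sends a series $Y$ to $(Y-Y|_{X_\fp=0})/X_\fp$. The denominator above has degree $u_\fp$ in $X_\fp$. We have $u_\fp\le r_\fp+1$, because $u_\fp=2$ forces $r_\fp\ge1$. Hence $U_\fp$ preserves $V$. It is nilpotent on the series that are polynomial in $X_\fp$. On those that are proper rational functions of $X_\fp$, its eigenvalues are the nonzero $\chi_i(\fp)$, which are roots of unity. The ordinary part of $V$ therefore consists of the $Q$ with
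\begin{equation}\label{e:deg}
\deg_{X_\fp}Q<u_\fp\qquad\text{for all }\fp\mid\fP,
\end{equation}
and it has dimension $d\prod u_\fp$.

The constant terms of a form vanish whenever $\fP\mid\fc_\cA$ if and only if their coordinates vanish at all the basis vectors $\Theta$ supported on strata divisible by $\fP$. Different spaces $V$ involve disjoint sets of basis vectors, so we may treat each $V$ separately.

Consider the vectors $\Theta_{\chi_1,\chi_2,\fe}$ with $\fP\mid\fb\fe$. There are none if $\chi_1$ ramifies at a prime of $\fP$. Otherwise they are those with $v_\fp(\fe)=r_\fp$ for all $\fp\mid\fP$, the prime-to-$p$ part of $\fe$ being arbitrary. By Theorem~\ref{t:const} and \eqref{e:PM}, the corresponding coordinates are $K(\chi_1,\chi_2,1)\sum_\fm M(\fe,\fm)a_\fm$. The matrix $M$ is a tensor product over primes, and each factor is invertible by Lemma~\ref{l:LDU}. At $\fp\mid\fP$, the relevant row is $(\chi_1(\fp)^{r_\fp-j})_{0\le j\le r_\fp}$. These coordinates therefore all vanish if and only if
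\begin{equation}\label{e:van}
Q\big|_{X_\fp=\chi_1(\fp)^{-1}\ (\fp\mid\fP)}=0
\end{equation}
as a polynomial in the remaining variables. The same analysis applies with $\chi_1$ and $\chi_2$ interchanged.

The forms we seek in $V$ are thus the polynomials that satisfy \eqref{e:deg} and vanish, in the sense of \eqref{e:van}, at $\rho$ distinct points. If $\rho\ge1$, then every $u_\fp\ge1$, so the constant polynomials satisfy \eqref{e:deg}. If $\rho=2$, then every $u_\fp=2$, so each $X_\fp$ satisfies \eqref{e:deg} as well, and these variables separate the two points. In every case the $\rho$ evaluations are linearly independent, and together they impose $d\rho$ conditions. Summing over the spaces $V$ proves the theorem.
\end{proof}

\begin{corollary}
Suppose that $\fP$ is a positive power of a single prime $\fp$. The cuspidality criterion of \cite[Theorem 3]{DK} holds on $M_1(\fn)$ if and only if no totally odd character $\chi$ of conductor dividing $\fn/\fP$ satisfies $\chi(\fp)=1$.
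\end{corollary}

\begin{proof}
A pair contributes to the sum in Theorem~\ref{t:ord} exactly when $\chi_1(\fp)=\chi_2(\fp)\ne0$. Such a pair gives the character $\chi=\chi_1\bar\chi_2$. Conversely, a character $\chi$ as in the statement gives the pair $\{\chi,1\}$.
\end{proof}

\end{document}
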